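\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\iv}{^{-1}}

\title[Cubic Quasigroups and the Mordell--Weil Problem]
{The Quasigroups of Cubic Surfaces and Manin's Mordell--Weil Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

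\begin{document}

\begin{abstract}
We give a negative answer to a question from Manin's 1972 book: are the points
of a smooth cubic surface over a finitely generated field generated from
finitely many by secants and tangents? There are counterexamples, both minimal
and rational, over every infinite finitely generated field which is not a global
field, for instance over $\QQ(t)$. Even the quasigroup of point classes is
infinite. For a cubic threefold, the nucleus of the associated Moufang loop can
have infinite index.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A quasigroup $(Q,\circ)$ is \emph{symmetric} if the relation $x\circ y=z$ is
invariant under all permutations of $x,y,z$. It is a \emph{CH-quasigroup} if, in
addition, any three elements generate a medial subquasigroup. In that case, for
any $e\in Q$, the operation $x+y=e\circ(x\circ y)$ makes $Q$ a commutative
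Moufang loop, whose isomorphism type does not depend on $e$ \cite{Ma1}.
CH-quasigroups belong to the variety of F-quasigroups, whose structure was
determined by Kepka, Kinyon and Phillips \cite{KKP}. In particular, the cosets of
the nucleus $N(Q)$ of the loop form a symmetric distributive quasigroup.

The letters CH stand for ``cubic hypersurface''. Let $V=\{F=0\}$ be a cubic
hypersurface over a field $K$. Three points $P_1,P_2,P_3\in V(K)$, not
necessarily distinct, are \emph{collinear} if they lie on a $K$-line $L$ with
\[
F|_L=c\,l_1l_2l_3,
\]
where $c\in K$ and $l_i$ is a nonzero linear form on $L$ vanishing at $P_i$. This
covers secants, tangents and, when $c=0$, lines contained in $V$. A subset of
$V(K)$ is \emph{closed} if it contains $P_3$ whenever it contains $P_1$ and $P_2$
and the three points are collinear. Note that a closed set containing $P$
contains all $K$-points, other than $P$, of the tangent section at $P$. We say
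that $V(K)$ is \emph{finitely generated} if some finite subset lies in no proper
closed subset.

If $V$ is a smooth plane curve and $K$ is finitely generated over its prime field,
then $V(K)$ is finitely generated. This is the Mordell--Weil theorem. Segre
\cite{Se} raised the possibility of an analogue for surfaces over $\QQ$ in 1943.
Manin \cite[p.~3]{Ma1} posed the question in the following form, and later named
it the \emph{Mordell--Weil problem for cubic surfaces} \cite{Ma2}. See \cite{Si}
for its history.

\medskip
\begin{center}
\emph{If $V$ is a smooth cubic surface over a finitely generated field $K$,\\
is $V(K)$ finitely generated?}
\end{center}
\medskip

The problem has a weak form, stated in terms of quasigroups. An equivalence
relation on $V(K)$ is \emph{admissible} if, in every collinear triple, the classes
of two of the points determine the class of the third. The finest admissible
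relation $U$ is called \emph{universal equivalence}.

\begin{definition}
The \emph{quasigroup of point classes} of $V$ is $\cQ(V)=V(K)/U$, with
$[P_1]\circ[P_2]=[P_3]$ for collinear $P_1,P_2,P_3$.
\end{definition}

Suppose that $V$ is smooth of dimension at least two, $K$ is infinite and
$V(K)\neq\emptyset$. Then $\cQ(V)$ is a CH-quasigroup, and its loop is the direct
product of an elementary abelian $2$-group and a commutative Moufang loop of
exponent $3$ (\cite[Ch.~II]{Ma1}; see also \cite[\S2]{KSH}). Finitely generated
loops of this kind are finite. Thus the weak form of the problem, singled out by
Kanevsky and Manin \cite[\S1.4]{KM}, asks whether $\cQ(V)$ is finite.

Our main result answers both forms in the negative. Recall that a \emph{global
field} is a finite extension of $\QQ$ or of $\FF_p(t)$.

\begin{theorem}
\label{thm:main}
Let $K$ be an infinite finitely generated field which is not a global field. Then
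there are smooth cubic surfaces $V$ over $K$, of each of the following two kinds,
such that $\cQ(V)$ is infinite and $V(K)$ is not finitely generated.
\begin{enumerate}
\item $V$ has Picard number one, and so is minimal.
\item $V$ is rational over $K$, and every countable abelian group of exponent
dividing $6$ is a homomorphic image of the loop $(\cQ(V),+)$.
\end{enumerate}
For $K=\QQ(t)$, an example of the first kind is
\begin{equation}
\label{eq:example}
a^3+ac^2+2abd-b^2c+cd^2+t\,b(c^2-bd)=0 .
\end{equation}
\end{theorem}

The quotients which prove Theorem \ref{thm:main} are groups. In dimension three,
the nonassociative part of the loop can be infinite as well.

\begin{theorem}
\label{thm:threefold}
Let $K$ be as in Theorem \ref{thm:main}, of characteristic $0$ or $3$. Then there
is a smooth cubic threefold $W$ over $K$ such that the nucleus of $(\cQ(W),+)$ has
infinite index.
\end{theorem}

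We do not settle the problem for smooth surfaces over global fields. In
particular, Segre's original question over $\QQ$ remains open.

Earlier results on finite generation were positive. Manin \cite{Ma2} proved it,
over every finitely generated field, for surfaces with a birational morphism to
$\PP^2$, but only after changing the composition law; see also \cite{KM}. The
surfaces in Theorem \ref{thm:main}(2) have such a morphism, so the change cannot
be avoided. Siksek \cite{Si} proved that one generator suffices if $V$ contains
two skew $K$-lines and $|K|\ge 13$. Papanikolopoulos and Siksek \cite{PS}, and
then Brandes and Dietmann \cite{BD}, obtained positive results for hypersurfaces
of large dimension over $\QQ$. Numerical evidence is collected in \cite{Ma2,Vi}.

Our method owes the following ideas to earlier work. Siksek \cite{Si} used bad
reduction and weak approximation to show that the number of generators is
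unbounded over $\QQ$. Elsenhans and Jahnel \cite{EJ} constructed homomorphisms
from the quasigroups of singular cubic surfaces over finite fields to groups. The
two characters in \S\ref{sec:singular} are maps of that kind, and we claim no
novelty for their existence. Kanevsky \cite{Ka} found the first nonassociative
loop of point classes, of order $243$, by using a congruence modulo a power of a
prime above $3$. We use such a congruence in \S\ref{sec:threefold}.

The new step is to smooth these singular surfaces while keeping rational points
in infinitely many classes. The tangent construction cannot supply such points,
since everything it produces from a finite set lies in finitely many classes. Nor
can the classes be detected by zero-cycles in characteristic $0$, where the Chow
group of zero-cycles of degree zero is finite \cite{CT}.

The paper is arranged as follows. In \S\ref{sec:prelim} we collect facts on
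characters and valuations. In \S\ref{sec:singular} we study two singular surfaces.
They are smoothed to rational surfaces in \S\ref{sec:det}, and one of them is
smoothed to a minimal surface in \S\ref{sec:minimal}. Theorem \ref{thm:threefold}
is proved in \S\ref{sec:threefold}. In \S\ref{sec:summary} we assemble the proof
of Theorem \ref{thm:main} and draw some consequences, including counterexamples
in every dimension at least two.

\section{Preliminaries}
\label{sec:prelim}

Any two points of $V(K)$, equal or not, are collinear with some third point. A
\emph{character} of $V(K)$ is a map $\varphi$ to a torsion abelian group $A$ such
that
\[
\varphi(P_1)\varphi(P_2)\varphi(P_3)=1
\]
for all collinear $P_1,P_2,P_3$.

\begin{lemma}
\label{lem:char}
Let $\varphi:V(K)\to A$ be a character.
\begin{enumerate}
\item $\varphi$ factors through $\cQ(V)$. If $\varphi(e)=1$, then it is a
homomorphism on the loop with neutral element $e$.
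\item If $B$ generates $V(K)$, then $\varphi(V(K))$ lies in the subgroup generated
by $\varphi(B)$.
\item If $\varphi$ has infinite image, then $\cQ(V)$ is infinite and $V(K)$ is not
finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1): The fibres of $\varphi$ form an admissible relation, and
$\varphi(e\circ(x\circ y))=\varphi(x)\varphi(y)$. For (2): The preimage of a
subgroup is closed. Then (3) follows, because finitely generated subgroups of $A$
are finite.
\end{proof}

Discrete valuations are normalized to have value group $\ZZ$. For such a valuation
of $K$, we write $\OO$ for the valuation ring, $\pi$ for a uniformizer, $k$ for the
residue field, and a bar for reduction modulo $\pi$. A vector over $\OO$ is
\emph{primitive} if its reduction is nonzero.

\begin{lemma}
\label{lem:red}
Let $F$ be a cubic form over $\OO$ with $\bar F\ne0$. Then collinear points of
$\{F=0\}$ reduce to collinear points of $\{\bar F=0\}$.
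\end{lemma}

\begin{proof}
The integral vectors on the line form a direct summand $\Lambda$ of rank two, so
the line reduces to a line. Write $F|_\Lambda=c\,l_1l_2l_3$ with each $l_i$
primitive. Then $c\in\OO$ by Gauss's lemma, and the factorization can be reduced
modulo $\pi$.
\end{proof}

Consequently a character of the reduced hypersurface gives a character of $V(K)$.

Every infinite finitely generated field is Hilbertian, and hence has cyclic
extensions of every degree \cite[Chs.~13 and 16]{FJ}. We need two more facts about
these fields.

\begin{lemma}
\label{lem:split}
Let $k$ be an infinite finitely generated field and $L/k$ a finite separable
extension. Then infinitely many discrete valuations of $k$ split completely in $L$.
\end{lemma}

\begin{proof}
The field $k$ is finite and separable over the fraction field $k_1$ of a ring $R$,
where $R=\ZZ$ or $R=k_0[t]$ for some field $k_0$. After enlarging $L$, we may
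assume that $L/k_1$ is Galois, of degree at least two, and generated by a root of
a monic irreducible $f\in R[X]$. Put $c=f(0)$. If $m$ is any product of primes of
$R$, then $f(cmy)/c$ is congruent to $1$ modulo $m$, and is a nonzero nonunit when
$y\in R$ has large absolute value or degree. Hence $f$ has a root modulo infinitely
many primes. By Hensel's lemma, those which do not divide the discriminant of $f$
split completely in $L$. Their extensions to $k$ are as required.
\end{proof}

\begin{lemma}
\label{lem:val}
Let $K$ be an infinite finitely generated field which is not a global field.
\begin{enumerate}
\item $K$ has infinitely many discrete valuations whose residue fields are
infinite and finitely generated.
\item If $K$ has characteristic $0$ or $3$, then it has a discrete valuation with
$3\in\pi^4\OO$ and with imperfect residue field.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1): $K$ is finite over $k_0(t)$ for some infinite finitely generated $k_0$.
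Take the places of $K/k_0$.

For (2): An infinite finitely generated field of characteristic $3$ is imperfect,
so in characteristic $3$ we may use (1). In characteristic $0$, the field $K$ is
finite over $\QQ(t_1,\dots,t_d)$ with $d\ge1$. On this subfield define
\[
v\Bigl(\sum a_I\,t_1^{i_1}\cdots t_d^{i_d}\Bigr)
=\min_I\,(4\,\mathrm{ord}_3(a_I)+i_1).
\]
The residue field is $\FF_3(t_1^4/3,t_2,\dots,t_d)$. Any extension of $v$ to $K$
will do.
\end{proof}

We use Bertini's theorems in the following form \cite[Thm.~6.3]{Jo}. In any
characteristic, a general hyperplane section of a smooth quasiprojective variety
is smooth, and a general plane section of a geometrically integral surface in
$\PP^3$ is geometrically integral. In characteristic $0$, the generic member of a
pencil on projective space is smooth away from the base locus.

\section{Two Singular Cubic Surfaces}
\label{sec:singular}

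For a finite separable field extension $E/k$, we write $\Nm$ and $\Tr$ for the norm
and trace, and $x_1,x_2,\dots$ for the conjugates of $x\in E$. The conjugates are
linear coordinates on $E\otimes_k\bar k$.

First let $E/k$ be cyclic of degree three, with Galois group generated by $\sigma$.
Put
\[
X_E=\{\Nm(x)=w^3\}\subset\PP(E\oplus k).
\]
No $k$-point has $w=0$, so $X_E(k)$ is the group $T=\{x\in E:\Nm(x)=1\}$. Define a
homomorphism $\psi:E^\times\to T$ by $\psi(u)=u^3/\Nm(u)$, and set
\[
A_3(E)=T/\psi(E^\times).
\]
Since $\psi(x)=x^3$ for $x\in T$, this is an elementary abelian $3$-group.

\begin{proposition}
\label{prop:toric}
\begin{enumerate}
\item If $x,y,z\in T$ are collinear on a line with direction $u$, then
$xyz=\psi(u)$. Hence the projection $X_E(k)\to A_3(E)$ is a character.
\item If $k$ is infinite and finitely generated, then $A_3(E)$ is infinite.
\item If $k=\FF_p$ with $p\equiv1\pmod 3$, then $A_3(E)$ has order $3$.
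\end{enumerate}
\end{proposition}

\begin{proof}
For (1): Write the three points as $a+s_ju$ with $s_j\in k$. In $k[s]$ we have
\[
\Nm(a+su)-1=\Nm(u)(s-s_1)(s-s_2)(s-s_3).
\]
The polynomial $\Nm(a+su)$ vanishes at $s=-a/u\in E$. Substituting this value gives
$-1=-\Nm(u)\,xyz/u^3$.

For (2): Let $v$ be a discrete valuation of $k$ with three distinct extensions
$v_1,v_2,v_3$ to $E$. The homomorphism $\delta_v(x)=v_1(x)-v_2(x) \bmod 3$ vanishes
on $\psi(E^\times)$. If $a$ has valuations $(1,0,0)$, then the valuations of
$\sigma(a)/a\in T$ are a permutation of $(1,-1,0)$, so $\delta_v(\sigma(a)/a)\neq0$.
By the approximation theorem, $a$ can also be made a unit above finitely many other
valuations. Thus the maps $\delta_v$ are linearly independent on $A_3(E)$. There are
infinitely many of them by Lemma \ref{lem:split}.

For (3): $T=\{u^{1-p}:u\in E^\times\}$ is cyclic of order $p^2+p+1$, and
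$\psi(u)=(u^{1-p})^{p+2}$. Finally $\gcd(p+2,p^2+p+1)=3$.
\end{proof}

\emph{For the rest of this section}, $k$ is infinite and $E/k$ is a separable field
extension of degree four. Let $\Delta\in k^\times/k^{\times2}$ be the discriminant
of its trace form, and let $E_0=\ker\Tr$. Put
\[
F_E(x)=\Nm(x)\Tr(x\iv)=x_2x_3x_4+x_1x_3x_4+x_1x_2x_4+x_1x_2x_3,
\]
and $Y_E=\{F_E=0\}\subset\PP(E)$. This is a form of Cayley's cubic surface; compare
\cite[\S3]{BS}. It is geometrically integral, since $F_E$ is linear in $x_1$ with
coprime coefficients.

We call the four coordinate points the \emph{vertices}, and the six lines
$x_i=x_j=0$ the \emph{edges}. Inversion identifies the part of $Y_E$ in the torus
$\Nm(x)\neq 0$ with an open subset of the plane $\PP(E_0)$. The rest of $Y_E$ is the
union of the edges. On the edge $x_1=x_2=0$ we have
$\partial F_E/\partial x_1=x_3x_4$. Hence the singular points of $Y_E$ are exactly
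the vertices.

\begin{proposition}
\label{prop:cayley}
The map $\varphi:Y_E(k)\to k^\times/k^{\times2}$ given by
$\varphi(x)=\Delta\,\Nm(x)$ is a character. Its image $A_2(E)$ is a subgroup.
\end{proposition}

\begin{proof}
The map is well defined because $\Nm$ has even degree. Let $L$ be a line, spanned by
$a,u\in E$. Put $\alpha=-a/u$, and let $\chi$ be the characteristic polynomial of
$\alpha$. Then
\begin{equation}
\label{eq:f}
f(s):=F_E(a+su)=\sum_i\prod_{j\ne i}u_j(s-\alpha_j).
\end{equation}
Evaluating at each $\alpha_i$, we obtain $f(\alpha)=\Nm(u)\,u\iv\chi'(\alpha)$.

Suppose first that $L\not\subset Y_E$, and choose $u$ with $F_E(u)\ne0$. Write the
collinear points $x,y,z$ as $a+s_ju=u(s_j-\alpha)$, so that
$f(s)=F_E(u)\prod_j(s-s_j)$. Then
\[
xyz=-\frac{u^3f(\alpha)}{F_E(u)}=-\frac{\Nm(u)}{F_E(u)}\,u^2\chi'(\alpha).
\]
In particular $\chi'(\alpha)\neq0$, so $\alpha$ generates $E$. The norm of
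$\chi'(\alpha)$ is the discriminant of $\chi$, which represents $\Delta$. Hence
$\Nm(xyz)$ represents $\Delta$, and $\varphi(x)\varphi(y)\varphi(z)=\Delta^4=1$.

Now suppose that $L\subset Y_E$. We show that $\varphi(u)=1$ for every $k$-point $u$
of $L$. Here $f=0$, so $\chi'(\alpha)=0$. Since $\alpha\notin k$, it has degree two,
and we may number the conjugates so that $\alpha_1=\alpha_2\ne\alpha_3=\alpha_4$. By
\eqref{eq:f}, $\sum_i u_i\iv(s-\alpha_i)\iv=0$. Therefore $u_2=-u_1$ and $u_4=-u_3$,
and $\Nm(u)=(u_1u_3)^2$.

If the characteristic is not $2$, then the matrix of conjugates of
$1,\alpha,u,\alpha u$ has determinant $\pm4(\alpha_1-\alpha_3)^2u_1u_3\neq0$. Its
square represents $\Delta$, and $(\alpha_1-\alpha_3)^2\in k$. So $\varphi(u)=1$. In
characteristic $2$ we have $u\in k(\alpha)$, so $\Nm(u)$ is a square. Moreover
$\Delta=1$, because the determinant of the conjugates of a basis is then Galois
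invariant. Again $\varphi(u)=1$.

The image is nonempty, and it is closed under multiplication because any two points
are collinear with a third.
\end{proof}

\begin{definition}
A \emph{good conic} is a polynomial $\xi(s)=\xi^{(0)}+s\xi^{(1)}+s^2\xi^{(2)}$ whose
coefficients form a basis of $E_0$, and for which the octic $h(s)=\Nm(\xi(s))$ is
separable.
\end{definition}

Good conics exist. Indeed, the conditions are open on $E_0^3$, and over $\bar k$ a
general conic in $\PP(E_0)$ meets the four lines $\xi_i=0$ in eight distinct points.

\begin{lemma}
\label{lem:values}
Let $k$ be infinite and finitely generated, and let $\xi$ be a good conic. Then
$\varphi$ takes infinitely many values on the points $\xi(s)\iv\in Y_E(k)$, $s\in k$.
In particular, $A_2(E)$ is infinite.
\end{lemma}

\begin{proof}
We have $\varphi(\xi(s)\iv)=\Delta h(s)$. For any $r$, Lemma \ref{lem:split} gives
discrete valuations $v_1,\dots,v_r$ such that $h$ has a simple root $\rho_i$ in each
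completion. Near $\rho_i$ we have $v_i(h(s))=v_i(h'(\rho_i))+v_i(s-\rho_i)$. By
approximation, the parities of these $r$ numbers can be prescribed arbitrarily with
$s\in k$. So $h$ takes values in at least $2^r$ square classes.
\end{proof}

\section{Determinantal Surfaces}
\label{sec:det}

Let $M(p)$ be a $3\times3$ matrix of linear forms in $p\in k^4$. We call $M$
\emph{full} if, for every nonzero $a\in k^3$, the linear map $p\mapsto M(p)a$ from
$k^4$ to $k^3$ is onto. Its kernel is then a point $P(a)$ of the surface
$\det M=0$. Every $k$-point of this surface is of the form $P(a)$.

\begin{lemma}
\label{lem:full}
Each of $X_E$ and $Y_E$ is defined by the determinant of a full matrix.
\end{lemma}

\begin{proof}
For $X_E$, let $M(x,w):E\to E$ be the map $a\mapsto xa-w\sigma(a)$. Over $\bar k$
this is a diagonal matrix minus $w$ times a cyclic permutation matrix, so its
determinant is $x_1x_2x_3-w^3$.

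For $Y_E$, let $M(x):E_0\to E/k$ be the map $a\mapsto xa+k$. Let
$\varepsilon_1,\dots,\varepsilon_4$ be the primitive idempotents of $E\otimes\bar k$.
In the bases $\varepsilon_i-\varepsilon_4$ and $\varepsilon_i$ $(i\le3)$, the matrix
is $\mathrm{diag}(x_1,x_2,x_3)+x_4J$, where all entries of $J$ are $1$. Its
determinant is $F_E(x)$.

Both matrices are full because $x\mapsto xa$ is bijective on $E$ for $a\ne0$.
\end{proof}

\begin{proposition}
\label{prop:det}
Let $v_1,\dots,v_r$ be distinct discrete valuations of $K$, with $r\geq 1$. For each
$i$, let $M_i$ be a matrix of linear forms over $\OO_i$ whose reduction is full and
defines a cubic surface $X_i$ over $k_i$. Let $n\ge1$.
\begin{enumerate}
\item There is a matrix $M$ over $K$ with $M\equiv M_i\pmod{\pi_i^n}$ for all $i$,
such that $V=\{\det M=0\}$ is smooth.
\item For any such $M$, the reduction map $V(K)\to\prod_iX_i(k_i)$ is onto.
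\item Any such $V$ has a birational $K$-morphism to $\PP^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1): By approximation, the congruences allow infinitely many values for each of
the $36$ coefficients, independently. So the matrices satisfying them are Zariski
dense. Smoothness is an open condition. It is not an empty one, since every smooth
cubic surface over an algebraically closed field is determinantal
\cite[Cor.~6.4]{Be}.

For (2): Given points $P(a_i)\in X_i(k_i)$, choose $a\in K^3$ which reduces to $a_i$
for every $i$. The vector $p$ of signed $3\times3$ minors of the map
$p'\mapsto M(p')a$ satisfies $M(p)a=0$. By fullness, $p$ is primitive at $v_i$ and
reduces to $P(a_i)$. Thus $p\in V(K)$ is the required point.

For (3): Since $V$ is smooth, $M(p)$ has rank two at every point of $V$. So
$p\mapsto\ker M(p)$ is a morphism $V\to\PP^2$. The vector of minors in (2) gives a
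rational section of it, and so it is birational.
\end{proof}

\begin{theorem}
\label{thm:rational}
Let $K$ be an infinite finitely generated field which is not a global field. There
is a smooth cubic surface $V$ with a birational $K$-morphism to $\PP^2$, and a
character of $V(K)$ onto the direct sum of countably many copies of $\ZZ/6\ZZ$.
\end{theorem}

\begin{proof}
Choose two valuations as in Lemma \ref{lem:val}(1), a cyclic cubic extension
$E/k_1$, and a separable quartic extension $E'/k_2$. Apply Proposition
\ref{prop:det} to lifts of the matrices which define $X_E$ and $Y_{E'}$. By Lemma
\ref{lem:red}, the composite
\[
V(K)\longrightarrow X_E(k_1)\times Y_{E'}(k_2)\longrightarrow A_3(E)\times A_2(E')
\]
is a character, and it is onto. Both factors on the right are countably infinite, by
Proposition \ref{prop:toric}(2) and Lemma \ref{lem:values}.
\end{proof}

\section{Minimal Surfaces}
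\label{sec:minimal}

On a minimal surface there is no rational parametrization with which to lift
points. Instead, we smooth $Y_E$ while keeping fixed a curve on which $\varphi$
already takes infinitely many values.

In Lemmas \ref{lem:quadric} and \ref{lem:pencil}, $E/k$ is a separable quartic
extension of an arbitrary infinite field, $F=F_E$, and $\xi$ is a good conic.

\begin{lemma}
\label{lem:quadric}
There is a quadratic form $G$ on $E$, defined over $k$, with the following
properties.
\begin{enumerate}
\item The scheme $C=\{F=G=0\}$ is a geometrically integral curve of degree six
containing the points $\xi(s)\iv$.
\item $dG\ne0$ at the vertices, and $dF$, $dG$ are independent at all other points of
$C$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $E_0$ we have $\xi_i^2=-\sum_{j\ne i}\xi_i\xi_j$. So an equation of the conic over
$k$ is the restriction of a form $q=\sum_{i<j}q_{ij}\xi_i\xi_j$ without square terms.
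No nonzero multiple of $\sum\xi_i$ is free of square terms. Hence $q$ is unique, and
therefore defined over $k$.

Since $h$ is separable of degree eight, no point of the conic has two vanishing
coordinates. At such a point of $\PP(E_0)$, the value of $q$ is a nonzero multiple of
a single $q_{ij}$, and each $q_{ij}$ occurs in this way. Thus all $q_{ij}$ are
nonzero. Put
\[
G(x)=\Nm(x)\,q(x\iv)=\sum_{i<j}q_{ij}\,x_mx_n,
\]
where $\{m,n\}$ is the complement of $\{i,j\}$.

Then $dG\ne0$ at each vertex, and $G$ vanishes on an edge only at its two vertices.
In the torus, inversion identifies the scheme $C$ with an open subscheme of the smooth
conic. This proves (2). A complete intersection curve has no isolated or embedded
points, so (1) follows as well.
\end{proof}

For a nonzero linear form $\ell$ over $k$, put $D=\{F=\ell=0\}$, and let
\[
V_\tau=\{F+\tau G\ell=0\}
\]
be the generic member of the pencil, a surface over $k(\tau)$. The vertices are
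conjugate over $k$ and span $\PP^3$, so $\ell$ vanishes at none of them.

\begin{lemma}
\label{lem:pencil}
\begin{enumerate}
\item For general $\ell$, the curve $D$ is geometrically integral and $V_\tau$ is
smooth.
\item In characteristic $0$, $V_\tau$ is smooth whenever $D$ is reduced.
\item If $V_\tau$ is smooth and $D$ is geometrically integral, then $\Pic(V_\tau)$ is
generated by the class $H$ of a plane section.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1): The assertion about $D$ is Bertini's theorem. For smoothness, it suffices to
treat the member $\tau=1$. The forms $F,Gx_1,\dots,Gx_4$ embed
$\PP^3\setminus\{G=0\}$ in $\PP^4$, so for general $\ell$ the surface $F+G\ell=0$ is
smooth where $G\ne0$. Its remaining points lie on $C$, where its differential is
$dF+\ell\,dG$. This is nonzero by Lemma \ref{lem:quadric}(2), since $dF=0$ and
$\ell\neq0$ at the vertices.

For (2): A singular point of $V_\tau$ lies on the base curve
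$C\cup D=V_\tau\cap\{G\ell=0\}$ and is a singular point of it. This curve is reduced
and defined over $k$, so the point is algebraic over $k$. As $\tau$ is
transcendental, both $dF$ and $d(G\ell)$ vanish there. The first condition makes the
point a vertex, and this contradicts the second.

For (3): The variety $\PP^3_k\setminus\{G\ell=0\}$ is a principal open subset of
affine space, so its coordinate ring $R$ is factorial. The coordinate ring of
$V_\tau\setminus\{G\ell=0\}$ is the localization of $R$ at the nonzero polynomials in
$F/(G\ell)$ over $k$. It is therefore factorial too. Hence $\Pic(V_\tau)$ is
generated by the components of $V_\tau\cap\{G\ell=0\}$. These are $C$ and $D$, whose
classes are $2H$ and $H$.
\end{proof}

\begin{theorem}
\label{thm:minimal}
Let $K$ be an infinite finitely generated field which is not a global field. There
is a smooth cubic surface $V$ over $K$ of Picard number one such that $V(K)$ has a
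character with infinite image.
\end{theorem}

\begin{proof}
Choose a valuation as in Lemma \ref{lem:val}(1), a separable quartic extension
$E=k[X]/(\chi)$ of its residue field, and a good conic $\xi$ for $E$. Lift $\chi$ to
a monic $\tilde\chi\in\OO[X]$. Put $\tilde\OO=\OO[X]/(\tilde\chi)$, and let
$\tilde E$ be its fraction field. In the power basis, $F_{\tilde E}$ has coefficients
in $\OO$ and reduces to $F_E$.

The trace $\tilde\OO\to\OO$ is onto, so its kernel reduces onto $E_0$. Lifting the
coefficients of $\xi$ to this kernel gives a good conic $\tilde\xi$ for $\tilde E/K$.
Apply Lemmas \ref{lem:quadric} and \ref{lem:pencil}(1) over $K$, and scale $G$ and
$\ell$ to have coefficients in $\OO$. By Lemma \ref{lem:pencil}(3), $V_\tau$ is a
smooth surface of Picard number one over $K(\tau)$.

We now specialize $\tau$. The lines on the smooth members of the pencil form a
finite \'etale cover of an open subset of the $\tau$-line, with locally constant
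incidence relation. Let $g(\tau,X)$ be the minimal polynomial of a primitive element
of the Galois extension of $K(\tau)$ which splits this cover. For all but finitely
many $\tau_0\in K$ with $g(\tau_0,X)$ irreducible, $V_{\tau_0}$ is smooth, and the
Galois group permutes its $27$ lines through the same group as for $V_\tau$. The
lines generate the geometric Picard group, so $V_{\tau_0}$ has Picard number one.

Since $K$ is Hilbertian, there are infinitely many $y\in K^\times$ for which both
$g(\pi y,X)$ and $g(\pi/y,X)$ are irreducible. One of $\pi y$ and $\pi/y$ lies in
$\pi\OO$. So we may take $\tau_0\in\pi\OO$, and we put $V=V_{\tau_0}$.

The reduction of $V$ is $Y_E$. By Lemma \ref{lem:red} and Proposition
\ref{prop:cayley}, $P\mapsto\varphi(\bar P)$ is a character of $V(K)$. For
$s\in\OO$, the element $\tilde\xi(s)$ is a unit of $\tilde\OO$. The point
$\tilde\xi(s)\iv$ lies on $C\subset V$ and reduces to $\xi(\bar s)\iv$. By Lemma
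\ref{lem:values}, the character has infinite image.
\end{proof}

\begin{construction}
\label{cons:explicit}
Let $E=\QQ(\theta)$ with $\theta^4=-1$, and write $x=a+b\theta+c\theta^2+d\theta^3$.

\noindent (i) We have $\Delta=1$ and
\begin{align*}
\Nm(x)&=(a^2-c^2+2bd)^2+(2ac-b^2+d^2)^2,\\
F_E(x)&=\partial\Nm/\partial a=4(a^3+ac^2+2abd-b^2c+cd^2).
\end{align*}

\noindent (ii) The conic $\xi(s)=\theta+s\theta^2+s^2\theta^3$ is good, with
$h(s)=s^8-s^4+1$. The point $\xi(s)\iv$ is
\[
P_s=(s^5-s:-s^6:s^3:-1),\qquad\text{and}\qquad \Nm(P_s)=(s^8-s^4+1)^3 .
\]
These points satisfy $c^2=bd$. The complete intersection $C$ lies on only one
quadric, so we may take $G=c^2-bd$.

\noindent (iii) For $\ell=b$, the curve $D$ is the smooth cubic $a^3+ac^2+cd^2=0$. By
Lemma \ref{lem:pencil}(2) and (3), the surface \eqref{eq:example} is smooth over
$\QQ(t)$ and has Picard number one.

\noindent (iv) Write a point of \eqref{eq:example} with coprime coordinates in
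$\QQ[t]$, set $t=0$, and take the class of $\Nm$ in $\QQ^\times/\QQ^{\times2}$. This
is a character. On the points $P_s$, $s\in\QQ$, it takes the infinitely many values
$s^8-s^4+1$ modulo squares.

\noindent (v) For $\ell=a$, the curve $D$ consists of the three lines
$c(d^2-b^2)=0$. The resulting surface over $\QQ(t)$ is again smooth, and (iv) applies
to it unchanged. So Siksek's theorem on two skew rational lines does not extend to
three coplanar ones.
\end{construction}

\section{Nonassociative Loops of Point Classes}
\label{sec:threefold}

Throughout this section, $K$ has a discrete valuation such that $3\in\pi^4\OO$ and $k$
is imperfect. Fix $\lambda\in\OO$ whose reduction is not a cube. We use coordinates
$x=(x_0,x_1,x_2,x_3)$ and $w$ on $\PP^4$, and put
\begin{gather*}
B(x)=x_0^3+\lambda x_1^3+\lambda^2x_2^3+\pi x_3^3,\qquad \ell(x)=x_0+\pi x_3,\\
\eta(x,y)=x_0y_3-x_3y_0=\ell(x)y_3-\ell(y)x_3,\qquad \gamma(x,y)=\eta(x,y)(y-x).
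\end{gather*}

\begin{lemma}
\label{lem:cong}
Let $F$ be a cubic form over $\OO$ with
\begin{equation}
\label{eq:wild}
F\equiv B(x)-\ell(x)w^2+\pi^2\ell(x)^2x_3\pmod{\pi^4},
\end{equation}
and let $W=\{F=0\}$.
\begin{enumerate}
\item Every point of $W(K)$ has the form $(x:1)$ with $x\in\OO^4$.
\item If $x,y,z\in W(K)$ are collinear, then
$x+y+z\equiv\pi^2\gamma(x,y)\pmod{\pi^3}$.
\item Congruence modulo $\pi^3$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $1,\bar\lambda,\bar\lambda^2$ are linearly independent over $k^3$, the
subfield of cubes. Hence $B(u)\notin\pi^2\OO$ for every primitive $u\in\OO^4$.

For (1): If $(x,w)$ is primitive and $w\in\pi\OO$, then $x$ is primitive and
$F(x,w)\equiv B(x)\not\equiv0\pmod{\pi^2}$.

For (2): Let $u$ be a primitive direction vector of the line. By (1),
$y=x+s_1u$ and $z=x+s_2u$ with $s_1,s_2\in\OO$. Write
\[
F(x+su,1)=c_3s^3+c_2s^2+c_1s=c_3\,s(s-s_1)(s-s_2).
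\]
From \eqref{eq:wild} and $3\in\pi^4\OO$ we obtain
\begin{align*}
c_3&\equiv B(u)\pmod{\pi^2},\qquad c_1\equiv-\ell(u)\pmod{\pi^2},\\
c_2&\equiv\pi^2\bigl(\ell(u)^2x_3+2\ell(x)\ell(u)u_3\bigr)
\equiv-\pi^2\ell(u)\eta(x,u)\pmod{\pi^4}.
\end{align*}
Thus $c_2\equiv\pi^2\eta(x,u)c_1\pmod{\pi^4}$. Dividing by $c_3$, which has valuation
at most one, gives
\[
s_1+s_2\equiv-\pi^2\eta(x,u)\,s_1s_2\pmod{\pi^3}.
\]
In particular $s_2\equiv-s_1\pmod\pi$, and so
$s_1+s_2\equiv\pi^2\eta(x,u)s_1^2\pmod{\pi^3}$. Finally,
$x+y+z=3x+(s_1+s_2)u$ and $\gamma(x,y)=\eta(x,u)s_1^2u$.

(3) is immediate from (2).
\end{proof}

\begin{lemma}
\label{lem:exist}
There is a smooth $W$ as in Lemma \ref{lem:cong} such that the reductions of the
points of $W(K)$ include
\[
(0,0,0,0),\quad(1,0,0,0),\quad(0,0,0,1),\quad
\frac{(\bar\lambda,\,c^2,\,-c,\,0)}{c^3+\bar\lambda}\quad(c\in k).
\]
\end{lemma}

\begin{proof}
Consider
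\[
M_0=\begin{pmatrix}
x_0&\lambda x_2&\lambda x_1\\
x_1&x_0-w&\lambda x_2\\
x_2&x_1&x_0-2w
\end{pmatrix},
\qquad
\det M_0\equiv x_0^3+\lambda x_1^3+\lambda^2x_2^3-x_0w^2\pmod 3 .
\]
For $w=0$, its reduction is multiplication by $x_0+x_1\theta+x_2\theta^2$ on the field
$k(\theta)$, where $\theta^3=\bar\lambda$. So the reduction is full. (Its affine part is
a unipotent group studied by Oesterl\'e \cite{Oe}.)

By Proposition \ref{prop:det}, there is $M\equiv M_0\pmod{\pi^4}$ such that
$S=\{\det M=0\}$ is smooth and every $k$-point of the reduced surface lifts to $S(K)$.
We place $S$ in the hyperplane $x_3=0$. All the listed points with $x_3=0$ lie on the
reduced surface. For the last family, this follows from
$\bar\lambda^2-\bar\lambda c^3+c^6=(\bar\lambda+c^3)^2$.

Now put
\[
F=\det M+\pi x_3(x_3^2-w^2)+\pi^2x_0x_3(x_0+2\pi x_3)+\pi^4x_3\,q(x,w),
\]
where $q$ is a quadratic form over $\OO$. Then \eqref{eq:wild} holds. We require that
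$F$ vanish at $P_0=(0:0:0:1:1)$. This is possible because $\det M(P_0)\in\pi^4\OO$,
and the permitted $q$ form a coset of the lattice of quadratic forms vanishing at
$P_0$.

Every such $W$ is smooth along $x_3=0$, because its section $S$ is smooth. The quadrics
through $P_0$ embed $\PP^4\setminus\{P_0\}$, and their differentials at $P_0$ are
arbitrary. By Bertini's theorem, $W$ is smooth everywhere for general permitted $q$.
\end{proof}

\begin{theorem}
\label{thm:nucleus}
For $W$ as in Lemma \ref{lem:exist}, the loop of $\cQ(W)$ has a homomorphism onto an
infinite group which is trivial on the nucleus.
\end{theorem}

\begin{proof}
Take as neutral element the class of a point $e$ with $\bar e=0$, and write $\oplus$
for the loop operation. By Lemma \ref{lem:cong}(3), each element of $\cQ(W)$ has a
well-defined residue modulo $\pi^3$. Two applications of Lemma \ref{lem:cong}(2) give
\[
x\oplus y\equiv x+y-e-\pi^2\gamma(x,y)\pmod{\pi^3}.
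\]
Therefore $x\mapsto(\bar x_1,\bar x_2)$ is a homomorphism to the additive group
$k\times k$. Since $k$ is infinite, its image is infinite by Lemma \ref{lem:exist}.

Next, $((x\oplus y)\oplus z)-((x\oplus z)\oplus y)\equiv-\pi^2\Gamma\pmod{\pi^3}$, where
\[
\Gamma=\gamma(x,y)+\gamma(x+y,z)-\gamma(x,z)-\gamma(x+z,y).
\]
Expanding, and using that $k$ has characteristic $3$, we find
\[
\Gamma\equiv\eta(x,y)z+\eta(y,z)x+\eta(z,x)y\pmod\pi .
\]
Choose $y$ and $z$ with $\bar y=(1,0,0,0)$ and $\bar z=(0,0,0,1)$. Then
$\bar\Gamma=(0,\bar x_1,\bar x_2,0)$. If $x$ lies in the nucleus, then commutativity
gives $(x\oplus y)\oplus z=(x\oplus z)\oplus y$. Hence $\bar x_1=\bar x_2=0$.
\end{proof}

\section{Summary of Results on Finite Generation}
\label{sec:summary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Theorem \ref{thm:minimal} and Lemma \ref{lem:char}(3). Part (2)
follows from Theorem \ref{thm:rational} and Lemma \ref{lem:char}(1) and (3). The
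example is Construction \ref{cons:explicit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threefold}]
Apply Theorem \ref{thm:nucleus} to the valuation given by Lemma \ref{lem:val}(2).
\end{proof}

\begin{theorem}
\label{thm:dim}
For every $n\ge2$ there is a smooth cubic hypersurface $W$ of dimension $n$ over
$K=\QQ(t,t_1,\dots,t_{n-2})$ such that $\cQ(W)$ is infinite and $W(K)$ is not finitely
generated.
\end{theorem}

\begin{proof}
Use the $t$-adic valuation, and let $E$ be a cyclic cubic extension of its residue
field $k$. Proposition \ref{prop:det} gives a smooth surface $V=\{\det M(p)=0\}$ such
that $V(K)$ reduces onto $X_E(k)$. Define $W$ by
\[
\det M(p)+t\,(t_1y_1^3+\dots+t_{n-2}y_{n-2}^3)=0 .
\]
This is a sum of nonsingular forms in disjoint variables, so $W$ is smooth.

The form $\sum t_iy_i^3$ has no nontrivial zero over $k$, as one sees by comparing the
exponents of leading monomials modulo $3$. If a primitive solution $(p,y)$ had
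$\bar p=0$, then $t^3$ would divide $\det M(p)$, forcing $\bar y=0$. So $\bar p\ne0$,
and $\bar p\in X_E(k)$. Send $(p,y)$ to the class of $\bar p$ in $A_3(E)$.

A collinear triple on $W$ reduces to a collinear triple on the cone over $X_E$, by
Lemma \ref{lem:red}. The reduced line projects either isomorphically onto a line, or
to a point. In the first case the three points $\bar p$ are collinear on $X_E$. In the
second they are equal, and $A_3(E)$ has exponent $3$. So our map is a character. It is
onto already on $V(K)\subseteq W(K)$, and Lemma \ref{lem:char}(3) applies.
\end{proof}

\begin{corollary}
\label{coro:Q}
For every $r\ge1$ there is a smooth cubic surface $V$, defined and rational over $\QQ$,
such that
\begin{enumerate}
\item $V(\QQ)$ needs at least $r$ generators, and its loop of point classes maps onto
$(\ZZ/3\ZZ)^r$;
\item $V(\QQ(t))$ is not finitely generated.
\end{enumerate}
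\end{corollary}

\begin{proof}
For (1): Apply Proposition \ref{prop:det} to $r$ primes $p\equiv1\pmod3$ and the
surfaces $X_{\FF_{p^3}}$. Then use Proposition \ref{prop:toric}(3) and Lemma
\ref{lem:char}.

For (2): Extend one of these valuations to the Gauss valuation of $\QQ(t)$, whose
residue field is $\FF_p(t)$. The reduction of $M$ is now the full matrix attached to
$E=\FF_{p^3}(t)$. Use Propositions \ref{prop:det}(2) and \ref{prop:toric}(2).
\end{proof}

\begin{remark}
That the number of generators is unbounded over $\QQ$ is Siksek's theorem \cite{Si}.
The point of Corollary \ref{coro:Q}(1) is that this happens among blowups of $\PP^2$,
on which $R$-equivalence is trivial. Likewise, the surfaces of Theorem
\ref{thm:rational} have a single $R$-equivalence class but infinitely many classes for
universal equivalence.
\end{remark}

\begin{remark}
\noindent (i) Over a global field, the singular surfaces $X_E$ and $Y_E$ have only
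smooth rational points, and these are not finitely generated, by Proposition
\ref{prop:toric}(2) and Lemma \ref{lem:values}. So the problem over $\QQ$ cannot have a
positive answer without a hypothesis on the singular points which are not rational.

\smallskip
\noindent (ii) A smooth surface over a global field has only finitely many places of bad
reduction, each with a finite residue field. Our characters then have finite image. This
is why Theorem \ref{thm:main} leaves global fields undecided.
\end{remark}

\end{document}
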